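\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{remark}{\bf Remark}
\newenvironment{pf}{\par{\bf Proof.}}{\hfill$\Box$\par\medskip}
\allowdisplaybreaks

\begin{document}

\title{Delay-Free Boundary Output Feedback of Optimal Order for Reaction-Diffusion PDEs with an Unknown State Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a general 1-D reaction-diffusion PDE with a delayed reaction term, actuated through a Robin condition at one end and measured by a Dirichlet or Neumann trace at the other. We construct an explicit finite-dimensional controller, containing no delay, that stabilizes the plant exponentially in $H^1$ norm for every value of the delay. The reaction coefficients may be unknown, space-dependent and arbitrarily large: only a bound $M$ on them is used, and the order of the controller is $O(M^2)$. Any decay rate can be prescribed once a bound on the delay is given. The result is sharp in two ways. For a large delayed coefficient $c$, every strictly proper linear time-invariant controller that handles all constant delays has order at least a constant times $c^2$, and no such controller of finite order handles all smooth periodic delays.
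\end{abstract}

\section{Introduction}

Delays enter reaction-diffusion models through actuators and sensors, and also through the reaction itself, for instance as a maturation or transport time. For delays in the input or in the measurement, the finite-dimensional observers of Katz and Fridman~\cite{KF20} have led to a broad theory of output feedback~\cite{KF21,LPin,LPout}, which includes unknown time-varying delays~\cite{KF21,LFW}. Less is known when the delay acts on the state.

State delays were first treated by state feedback, using backstepping~\cite{HK,KangF} or spectral reduction~\cite{LS20}. The feedback of~\cite{LS20} does not use the delay, and it tolerates every continuous time-varying delay that stays between two positive bounds. The closest work to ours is that of Lhachemi and Shorten~\cite{LS21}, who solved the output feedback problem for a term $cz(t-h,x)$ and one boundary measurement. The number of modes of their observer is independent of $h$. However, each mode carries a copy of the delayed term. The controller thus needs the exact values of $h$, $c$ and the reaction coefficient, and it has to store its own history. Moreover $c$ is constant and the decay rate is not assigned. Related results for semilinear equations guarantee feasibility only for small Lipschitz constants~\cite{LPsemi}, or use a known nonlinearity and more interior sensors as the constant grows~\cite{LZHP}.

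This paper determines what one boundary measurement can achieve when the delay is unknown.
\begin{itemize}
\item Theorem~\ref{thm1} gives the stability estimate of~\cite{LS21}, for both measurements, with a single ODE controller that serves all delays. The delay and both reaction coefficients may be unknown functions of $x$. The decay rate is explicit and can be prescribed.
\item Theorem~\ref{thm2} shows that the least order of a controller serving all constant delays grows exactly like $c^2$. Our design is therefore optimal up to a constant factor.
\item Theorem~\ref{thm3} shows that, for large $|c|$, no controller of this class serves all time-varying delays. Hence the state feedback result of~\cite{LS20} has no output feedback counterpart in this class.
\end{itemize}

We work in the frequency domain and build on several classical ideas. Families of minimum-phase plants of finite relative degree can be stabilized by high gain~\cite{Kw,LO}. Our plants have no zeros, but their relative degree is infinite, and we replace the high gain by a shift of the spectrum inside an approximate inverse of the plant. Two-variable tests for delay-independent stability and the rescaling of the spectrum for large delays are found in~\cite{HIT,LWY}. The use of Poisson integrals to derive feedback limitations follows~\cite{FL}. That a time-varying perturbation can destabilize a loop by moving energy between frequencies is familiar from robust control~\cite{Sh}.

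Section~\ref{sec2} collects Sturm-Liouville estimates and reduces stability to a scalar equation. The controller is built in Section~\ref{sec3}. Sections~\ref{sec4} and~\ref{sec5} contain the two negative results. Section~\ref{sec6} revisits the example of~\cite{LS21}, and Section~\ref{sec7} concludes.

\section{Definitions and problem setting}\label{sec2}

\subsection{Definitions and properties}

\subsubsection{Notation}
We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(0,1)$ and $L^\infty(0,1)$, $|\cdot|$ for the Euclidean norm, and $B(w,r)$ for an open disc of $\C$. Plants and controllers are real, but we allow complex solutions. The letter $C$ denotes a positive constant that may change from line to line.

\subsubsection{Properties of Sturm-Liouville operators}
Fix $\theta_1,\theta_2\in[0,\pi/2]$ and $p\in\mathcal C^1([0,1])$ with $0<p_*\le p\le p^*$. Set
\[
\mathcal B_0f=\cos\theta_1f(0)-\sin\theta_1f'(0),\qquad \mathcal B_1f=\cos\theta_2f(1)+\sin\theta_2f'(1).
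\]
The operator $\mathcal Af=-(pf')'$ on $\{f\in H^2(0,1):\mathcal B_0f=\mathcal B_1f=0\}$ is self-adjoint. By the min-max principle its eigenvalues satisfy
\begin{equation}\label{eig}
\pi^2p_*(n-1)^2\le\lambda_n\le\pi^2p^*n^2,\qquad n\ge1 .
\end{equation}
For a complex $U\in L^\infty(0,1)$, define $\psi_U$ and $\Delta(U)$ by
\[
(p\psi_U')'=U\psi_U,\quad \psi_U(0)=\sin\theta_1,\quad\psi_U'(0)=\cos\theta_1,\qquad \Delta(U)=\mathcal B_1\psi_U .
\]
Both are analytic in $U$. Let $q\in L^\infty(0,1)$ be real and let $\mu_n$ be the eigenvalues of $\mathcal A+q$, so that $|\mu_n-\lambda_n|\le\|q\|_\infty$. It is classical that $w\mapsto\Delta(w+q)$ is entire of order at most $1/2$, and that its zeros are the $-\mu_n$ and are simple. Hadamard's theorem gives
\begin{equation}\label{prod}
\frac{\Delta(w+q)}{\Delta(w'+q)}=\prod_{n\ge1}\frac{w+\mu_n}{w'+\mu_n},\qquad
m_q(w):=\frac{\mathrm d}{\mathrm dw}\log\Delta(w+q)=\sum_{n\ge1}\frac1{w+\mu_n}.
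\end{equation}
In particular $|\Delta(w+q)|\to\infty$ as $|w|\to\infty$ in any right half-plane. Put
\[
\gamma_1=\frac{p_*}{288\pi(p^*)^{3/2}},\qquad\gamma_2=\frac6{\sqrt{p_*}},\qquad M_q=\max\{4\pi^2p^*,2\|q\|_\infty\}.
\]

\begin{lemma}\label{lem1}
If $\re w\ge M_q$, then
\begin{equation}\label{mb}
\gamma_1|w|^{-1/2}\le\re m_q(w)\le\sum_{n\ge1}|w+\mu_n|^{-1}\le\gamma_2|w|^{-1/2}.
\end{equation}
If $\re w\ge M_0=4\pi^2p^*$, then for every complex $U\in L^\infty(0,1)$,
\begin{equation}\label{pert}
\left|\frac{\Delta(w+U)}{\Delta(w)}-1\right|\le\exp\big(\gamma_2\|U\|_\infty|w|^{-1/2}\big)-1 .
\end{equation}
\end{lemma}

\begin{pf}
We have $\re(w+\mu_n)\ge\frac12\re w+\lambda_n$, hence $|w+\mu_n|\ge(|w|+\lambda_n)/(2\sqrt2)$. By (\ref{eig}) and comparison with an integral, $\sum_n(|w|+\lambda_n)^{-1}\le|w|^{-1}+\frac12(p_*|w|)^{-1/2}$. As $|w|\ge p_*$, the upper bound in (\ref{mb}) follows. For the lower bound let $\nu=|w|^{1/2}/(\pi\sqrt{p^*})\ge2$. At least $\nu/2$ integers $n$ lie in $(\nu,2\nu]$. For these, $\lambda_n\ge p_*|w|/(4p^*)$ and $|w+\mu_n|\le6|w|$, so that $\re(w+\mu_n)^{-1}\ge p_*/(144p^*|w|)$. All the other terms have a positive real part.

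For (\ref{pert}) we use a Volterra equation, as for Jost functions. Let $\varphi=\psi_w$, and let $\chi$ solve the same equation with $\chi(1)=\sin\theta_2$, $\chi'(1)=-\cos\theta_2$. Then $p(\varphi'\chi-\varphi\chi')=p(1)\Delta(w)\neq0$, and the Green function of $\mathcal A+w$ is
\[
G(x,\xi)=\frac{\varphi(\min(x,\xi))\,\chi(\max(x,\xi))}{p(1)\Delta(w)} .
\]
Let $g=G(\cdot,\xi)$ and $Q=p_*\|g'\|^2+|w|\|g\|^2$. Test the equation of $g$ with $\bar g$. The boundary terms are nonnegative and $\re w\ge0$, so $Q\le\sqrt2|g(\xi)|$. Also $|g(\xi)|^2\le\|g\|^2+2\|g\|\|g'\|\le2Q(p_*|w|)^{-1/2}$. Therefore
\[
|G(\xi,\xi)|\le\Gamma:=\tfrac12\gamma_2|w|^{-1/2}.
\]
Next, $p\re(\varphi'\bar\varphi)$ is nonnegative at $0$ and has derivative $p|\varphi'|^2+\re w\,|\varphi|^2\ge0$. Thus $|\varphi|$ is nondecreasing, and positive on $(0,1]$. For the bounded function $r=\psi_{w+U}/\varphi$, variation of constants gives
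\begin{align*}
r(x)&=1+\int_0^x\Big[G(\xi,\xi)-G(x,x)\frac{\varphi(\xi)^2}{\varphi(x)^2}\Big]U(\xi)r(\xi)\dd\xi,\\
\frac{\Delta(w+U)}{\Delta(w)}&=1+\int_0^1G(\xi,\xi)U(\xi)r(\xi)\dd\xi .
\end{align*}
The first identity and Gr\"onwall's lemma yield $|r(x)|\le e^{2\Gamma\|U\|_\infty x}$. Inserting this in the second proves (\ref{pert}).
\end{pf}

\subsection{Problem setting and characteristic function}

\subsubsection{Problem setting}
The plant is
\begin{subequations}\label{pde}
\begin{align}
&z_t(t,x)=(p(x)z_x(t,x))_x-\tilde q(x)z(t,x)+c(x)z(t-h(x),x),\label{pde1}\\
&\mathcal B_0z(t,\cdot)=0,\qquad\mathcal B_1z(t,\cdot)=u(t),
\end{align}
\end{subequations}
where $\tilde q,c\in L^\infty(0,1)$ and $h:(0,1)\to[0,\bar h]$ is measurable. The setting of~\cite{LS21} corresponds to constant $c$ and $h$. The output is
\[
y(t)=\sin\theta_1\,z(t,0)+\cos\theta_1\,z_x(t,0).
\]
Since $\mathcal B_0z=0$, the Dirichlet trace equals $y\sin\theta_1$ and the Neumann trace equals $y\cos\theta_1$. So $y$ is available from either measurement of~\cite{LS21}, and the two cases need not be separated.

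Throughout, a \emph{controller} of order $n_c$ is a system
\begin{equation}\label{ctrl}
\dot X=A_cX+B_cy,\qquad u=C_cX,\qquad A_c\in\R^{n_c\times n_c}.
\end{equation}
Let $\mathcal V$ be the space of pairs $(f,X)\in H^1(0,1)\times\C^{n_c}$ such that $f(0)=0$ if $\theta_1=0$, and $f(1)=C_cX$ if $\theta_2=0$. Initial data consist of $(z(0),X(0))\in\mathcal V$ and a history $z_0\in L^2((-\bar h,0)\times(0,1))$. Solutions are sought with $z\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$ and $X\in H^1(0,T)$ for all $T>0$. They are then continuous with values in $\mathcal V$.

\subsubsection{Characteristic function}
Let $d(s)=\det(sI-A_c)$, $K(s)=-C_c(sI-A_c)^{-1}B_c$, $V_s=\tilde q-ce^{-sh}$, and
\[
F(s,U)=\det\begin{bmatrix}sI-A_c&-B_c\\-C_c&\Delta(s+U)\end{bmatrix}=d(s)\big(\Delta(s+U)+K(s)\big).
\]
The zeros of $F(s,V_s)$ govern stability. We include a source term for later use.

\begin{proposition}\label{prop}
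Let $\delta>0$ and assume $F(s,V_s)\ne0$ for $\re s\ge-\delta$. Add to (\ref{pde1}) a source $f$ with $e^{\delta t}f\in L^2((0,\infty)\times(0,1))$. Then (\ref{pde})--(\ref{ctrl}) has a unique solution for all initial data, and
\begin{equation}\label{est}
\|z(t)\|_{H^1}+|X(t)|\le Ce^{-\delta t}\big(\|z_0\|_{L^2}+\|z(0)\|_{H^1}+|X(0)|+\|e^{\delta\cdot}f\|_{L^2}\big),\qquad t\ge0,
\end{equation}
with $C$ independent of the data and of $f$.
\end{proposition}

\begin{pf}
For $\re s\ge-\delta$ and $(f,\xi)\in L^2(0,1)\times\C^{n_c}$, consider first the stationary problem
\begin{equation}\label{res}
(s+V_s)z-(pz')'=f,\quad\mathcal B_0z=0,\quad\mathcal B_1z=C_cX,\quad(sI-A_c)X-B_cy=\xi .
\end{equation}
The first two equations say that $z=y\psi_{s+V_s}+z_f$, where $z_f$ solves the first one with $z_f(0)=z_f'(0)=0$. The last two form a linear system for $(X,y)$ with determinant $F(s,V_s)$. Hence (\ref{res}) has a unique solution, and the solution operator is analytic near the closed half-plane. We claim that
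\begin{equation}\label{resb}
(1+|s|)(\|z\|+|X|)+\|z\|_{H^2}\le C(\|f\|+|\xi|).
\end{equation}
For bounded $s$ this holds by continuity. For large $|s|$ we have $|s||X|\le C(|y|+|\xi|)$. As in~\cite{LS21}, let $\ell(x)=x^2/(\cos\theta_2+2\sin\theta_2)$. Then $\tilde z=z-\ell C_cX$ lies in the domain of $\mathcal A$, and
\[
(s+\mathcal A)\tilde z=f-V_sz+\big((p\ell')'-s\ell\big)C_cX .
\]
The spectral theorem gives $|s|\|\tilde z\|+\|\tilde z\|_{H^2}\le C\|(s+\mathcal A)\tilde z\|$. So the left side of (\ref{resb}) is at most $C(\|f\|+|\xi|+\|z\|+|y|)$. Since $|y|\le\epsilon\|z\|_{H^2}+C_\epsilon\|z\|$ for every $\epsilon>0$, the last two terms are absorbed for large $|s|$.

Now take zero initial data and sources $f,\xi$ in the two evolution equations, square integrable with the weight $e^{\delta t}$. Solve (\ref{res}) for their Laplace transforms. By (\ref{resb}) and the Paley--Wiener theorem, we obtain a solution that vanishes until the sources start, with $e^{\delta t}z\in L^2(\R;H^2)\cap H^1(\R;L^2)$ and $e^{\delta t}X\in H^1(\R)$. These spaces embed in the bounded continuous functions with values in $H^1(0,1)$ and $\C^{n_c}$, which gives the estimate.

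For general data, $\tilde z(0)=z(0)-\ell C_cX(0)$ is in the form domain of $\mathcal A$. Let $\beta$ be a smooth cutoff with $\beta(0)=1$. Subtract the history for $t<0$, and
\[
\beta(t)\big(e^{-t\mathcal A}\tilde z(0)+\ell C_cX(0),\,X(0)\big)
\]
for $t\ge0$. This pair satisfies the boundary conditions and has the regularity of a solution. We are left with zero data and additional compactly supported sources, whose $L^2$ norms are bounded by the data. This proves existence and (\ref{est}).

Finally, multiply the difference of two solutions by a cutoff equal to $1$ for $t\le T$ and to $0$ for $t\ge T+1$. The product has zero data and sources supported in $t\ge T$. By uniqueness in (\ref{res}) it is the solution built above, so it vanishes for $t\le T$.
\end{pf}

\section{Case of an unknown time-invariant delay}\label{sec3}

\subsection{Control strategy}

The design uses only $p$, $\theta_1$, $\theta_2$ and a number $M\ge4\pi^2p^*$. Define the constants
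\[
k_1=72\frac{\gamma_2^2}{\gamma_1^2},\qquad\eta=1-e^{-\gamma_1/(8\gamma_2)},\qquad\kappa=1-\frac\eta2,\qquad
k_2=\frac8\eta\Big(1+\frac1{\pi^2p_*}\Big)\Big(\frac{16\gamma_2k_1}\eta\Big)^2,
\]
which depend only on $p_*$ and $p^*$. Let $a=k_1M$, $N=\lceil k_2M^2\rceil$ and $\varepsilon=N^{-2}$. The controller is a low-pass filter followed by $N$ first-order compensators:
\begin{subequations}\label{our}
\begin{align}
\dot X_0&=-2MX_0+\frac{y-X_0}{\varepsilon},& y_0&=X_0,\\
\dot X_n&=-2MX_n+\frac{y_{n-1}-X_n}{\varepsilon},& y_n&=X_n+\frac{y_{n-1}-X_n}{\varepsilon(a+\lambda_n)},\qquad1\le n\le N,\\
u&=-\kappa\Delta(a)\,y_N .
\end{align}
\end{subequations}
It has the form (\ref{ctrl}) with $n_c=N+1$, and the only eigenvalue of $A_c$ is $-2M-1/\varepsilon$.

\subsection{Factorization for stability analysis}

Write $w=s+2M$. By (\ref{prod}), the transfer function of (\ref{our}) factors as
\begin{equation}\label{fact}
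K(s)=\frac{\kappa\Delta(a)}{(1+\varepsilon w)^{N+1}}\prod_{n\le N}\Big(1+\frac w{a+\lambda_n}\Big)=\kappa\,\Delta(w+a)\,W(w),
\end{equation}
where
\[
W(w)=(1+\varepsilon w)^{-N-1}\prod_{n>N}\Big(1+\frac w{a+\lambda_n}\Big)^{-1}.
\]
For $\re w\ge0$ and $\tau>0$, the number $(1+\tau w)^{-1}$ has modulus at most $1$ and differs from $1$ by at most $\tau|w|$. With (\ref{eig}), this gives
\begin{equation}\label{Wb}
|W(w)|\le1,\qquad|W(w)-1|\le\frac2N\Big(1+\frac1{\pi^2p_*}\Big)|w|,\qquad\re w\ge0 .
\end{equation}

\subsection{Main result}

\begin{theorem}\label{thm1}
Let $M\ge4\pi^2p^*$, and consider the controller (\ref{our}), of order $\lceil k_2M^2\rceil+1$. Let $\tilde q,c\in L^\infty(0,1)$, a measurable $h:(0,1)\to[0,\bar h]$, and $\delta\in(0,M]$ satisfy
\begin{equation}\label{cond}
\|\tilde q\|_\infty+e^{\delta\bar h}\|c\|_\infty\le M .
\end{equation}
Then the closed loop (\ref{pde}), (\ref{our}) is well posed, and there is $C>0$ such that all its solutions satisfy
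\[
\|z(t)\|_{H^1}+|X(t)|\le Ce^{-\delta t}\big(\|z_0\|_{L^2}+\|z(0)\|_{H^1}+|X(0)|\big),\qquad t\ge0 .
\]
In particular, this one controller exponentially stabilizes every plant with $\|\tilde q\|_\infty+\|c\|_\infty<M$, whatever the delay.
\end{theorem}

\begin{pf}
Fix $s$ with $\re s\ge-\delta$, and set $w=s+2M$ and $U=V_s-2M$. Then $\re w\ge M$, $\|U\|_\infty\le3M$ and $d(s)\neq0$. By (\ref{fact}),
\[
F(s,V_s)=d(s)\Delta(w+a)\big(\rho+\kappa W(w)\big),\qquad\rho=\frac{\Delta(w+U)}{\Delta(w+a)} .
\]
By Proposition~\ref{prop} it suffices to show that $\re(\rho+\kappa W)>0$.

We have $\Delta(w+a)=\Delta(w)e^{g}$ with $g=\int_0^am_0(w+\tau)\dd\tau$. Let $J=\int_0^a|w+\tau|^{-1/2}\dd\tau$. By (\ref{mb}),
\[
\re g\ge\gamma_1J,\qquad|g|\le\gamma_2J .
\]
Since $|w|\le|w+\tau|\le2k_1|w|$ for $0\le\tau\le a$, the choice of $k_1$ gives
\begin{equation}\label{Jb}
\frac{6\gamma_2}{\gamma_1}M|w|^{-1/2}\le J\le k_1M|w|^{-1/2}.
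\end{equation}
The lower bound and (\ref{pert}) imply $|\Delta(w+U)/\Delta(w)-1|\le e^{\gamma_1J/2}-1$. As $\rho=e^{-g}\Delta(w+U)/\Delta(w)$ and $\gamma_1\le\gamma_2$, we obtain
\begin{equation}\label{rhob}
|\rho|\le e^{-\gamma_1J/2},\qquad|\rho-1|\le e^{2\gamma_2J}-1 .
\end{equation}
If $J\ge1/(4\gamma_2)$, the first inequality gives $|\rho|\le1-\eta$. Otherwise the second gives $|\rho-1|<1$. In both cases $\re\rho\ge-1+\eta$.

Let $R=(16\gamma_2k_1M/\eta)^2$. If $|w|\le R$, then $|W-1|\le\eta/4$ by (\ref{Wb}) and the choice of $N$. Hence
\[
\re(\rho+\kappa W)\ge-1+\eta+\kappa-\eta/4=\eta/4 .
\]
If $|w|\ge R$, then $2\gamma_2J\le\eta/8$ by (\ref{Jb}), so $|\rho-1|\le\eta/4$ by (\ref{rhob}). Since $|W|\le1$,
\[
\re(\rho+\kappa W)\ge1-\eta/4-\kappa=\eta/4 .
\]
The last assertion holds because (\ref{cond}) is then satisfied for small $\delta>0$.
\end{pf}

\begin{remark}
For a fixed controller, (\ref{cond}) gives the rate
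\[
\delta=\min\Big\{M,\ \frac1{\bar h}\log\frac{M-\|\tilde q\|_\infty}{\|c\|_\infty}\Big\}.
\]
Conversely, given bounds on $\tilde q$, $c$ and $h$, any rate is reached by increasing $M$. The constants $k_1$ and $k_2$ are very large, and we have not tried to optimize them.
\end{remark}

\section{Minimal order of the controller}\label{sec4}

In this section and the next, $\tilde q$ and $c$ are known, $c$ is constant, and the delay does not depend on $x$. We write
\[
M=|c|,\qquad D(w)=\Delta(w+\tilde q),\qquad E(s)=D(s+M/2),\qquad L=K/E,
\]
and $\mu_n$ denotes the eigenvalues of $\mathcal A+\tilde q$. In the frequency-domain estimates, constants and the meaning of ``$M$ large'' depend only on $p,\tilde q,\theta_1,\theta_2$, and never on the controller.

\subsection{Necessary conditions}

Call a controller \emph{delay-independent} if, for every constant $h>0$, all solutions of the closed loop tend to zero. Set
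\[
\mathcal F(s,v)=F(s,\tilde q-v)=d(s)D(s-v)+b(s),
\]
where $b=dK$ is a polynomial.

\begin{lemma}\label{lem2}
For a delay-independent controller, $\mathcal F(s,v)\ne0$ whenever $\re s\ge0$ and $|v|<M$.
\end{lemma}

\begin{pf}
A zero of $\mathcal F(s,ce^{-sh})$ yields a nonzero solution $e^{st}(y\psi_{s+V_s},X)$. So this function has no zero in $\re s\ge0$, for any $h>0$. In particular $d$ and $b$ have no common zero there, and $\mathcal F(s,\cdot)\not\equiv0$ for $\re s\ge0$. Since $K\to0$ and $|D|\to\infty$, the zeros of $\mathcal F(\cdot,v)$ in $\re s\ge0$ are bounded, uniformly for $|v|<M$. Letting $h\to\infty$, Hurwitz's theorem shows that $\mathcal F(s,0)\ne0$ for $\re s>0$.

Suppose that $\mathcal F(i\omega,v)=0$ with $\omega\in\R$ and $|v|<M$. The zero $v$ persists when $\omega$ is slightly changed, and the zeros of $\mathcal F(\cdot,0)$ are isolated. We may thus assume $\omega\ne0$ and $v\ne0$. Write $v=ce^{-\zeta_0}$ with $\re\zeta_0>0$, and let $h_k=2\pi k/|\omega|$. At $s=i\omega+\zeta/h_k$ we have
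\[
\mathcal F(s,ce^{-sh_k})=\mathcal F(i\omega+\zeta/h_k,ce^{-\zeta})\longrightarrow\mathcal F(i\omega,ce^{-\zeta})
\]
locally uniformly in $\zeta$. By Hurwitz's theorem, for large $k$ the left side has a zero with $\zeta$ near $\zeta_0$, hence with $\re s>0$. This is a contradiction.

So no zero lies on the imaginary axis. The number of zeros of $\mathcal F(\cdot,v)$ in $\re s>0$ is therefore independent of $v\in B(0,M)$, and it is zero for $v=0$.
\end{pf}

The next lemma forces the loop gain $L$ to have modulus one at a point of size at least a constant times $M^2$, and limits how fast $|L|$ can vary beyond it.

\begin{lemma}\label{lem3}
There are $\gamma,C>0$ such that, for $M$ large and every delay-independent controller, some $s_*\ge\gamma M^2$ satisfies
\begin{equation}\label{key}
\int_\Omega^{8\Omega}\big|\log|L(i\omega)|\big|\dd\omega\le C\frac{\Omega^2}{s_*}\log\Big(2+\frac{s_*}{M^2}\Big)\qquad\text{for all }\Omega\ge s_* .
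\end{equation}
\end{lemma}

\begin{pf}
\emph{Step 1: images of discs.} Let $\re w\ge2M_{\tilde q}$ and $0<r\le\frac12\re w$. For $|\zeta|\le r$ we have $D(w+\zeta)=D(w)e^{H(\zeta)}$ with $H(\zeta)=\zeta\int_0^1m_{\tilde q}(w+t\zeta)\dd t$. By (\ref{mb}), $|H(\zeta)|\ge\gamma_1|\zeta|/\sqrt{2|w|}$. Since $H(0)=0$, Rouch\'e's theorem gives
\begin{equation}\label{cover}
D(B(w,r))\supset D(w)\exp\Big(B\big(0,\gamma_1r/\sqrt{2|w|}\big)\Big).
\end{equation}
Lemma~\ref{lem2} says that $-K(s)\notin D(B(s,M))$ for $\re s\ge0$, where $K(s)=\infty$ is allowed. Taking $w=s+M/2$ and $r=M/4$, we find
\begin{equation}\label{omit}
-L(s)\notin\exp\big(B(0,\varrho(s))\big),\qquad\varrho(s)=\frac{\gamma_1M}{4\sqrt{2|s+M/2|}} .
\end{equation}
Hence $|1+L|\ge\frac12\min(1,\varrho)$. The functions $S=1/(1+L)$ and $T=1-S$ are therefore analytic in $\re s\ge0$, and for some constant $C_*\ge1$,
\begin{equation}\label{ST}
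|S(s)|,\ |T(s)|\le|Z(s)|,\qquad Z(s)=C_*(1+s/M^2).
\end{equation}

\emph{Step 2: $|L(0)|>1$.} Fix $\tau_0\ge2M_{\tilde q}$ with $\gamma_1\sqrt{\tau_0/8}>\pi$. For $\tau\in[\tau_0,M/2]$, apply (\ref{cover}) with $w=\tau$ and $r=\tau/2$. It shows that $D(B(0,M))$ contains the circle of center $0$ and radius $|D(\tau)|$. Moreover $D$ is nonconstant and of order less than one, so it is open and onto $\C$. By compactness, $D(B(0,M))$ also contains the closed disc of radius $|D(\tau_0)|$ when $M$ is large. It then contains the closed disc of radius $|D(M/2)|=|E(0)|$. Since it does not contain $-K(0)$, we get $|L(0)|>1$.

\emph{Step 3: the point $s_*$.} The map $|L|:[0,\infty)\to[0,\infty]$ is continuous and tends to zero. So $|L(s_*)|=1$ for some $s_*>0$. By (\ref{omit}), $\varrho(s_*)\le\pi$, which gives $s_*\ge\gamma M^2$ for $M$ large. Since $L=T/S$ and $S+T=1$, we have $|S(s_*)|=|T(s_*)|\ge1/2$.

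By (\ref{ST}), both $f=S/Z$ and $f=T/Z$ are bounded by $1$ in the half-plane. The Poisson inequality for $\log|f|$ yields
\[
\frac1\pi\int_\R\big|\log|f(i\omega)|\big|\frac{s_*}{s_*^2+\omega^2}\dd\omega\le-\log|f(s_*)|\le\log(2Z(s_*)).
\]
Finally $\log|L|=\log|T/Z|-\log|S/Z|$, and $s_*/(s_*^2+\omega^2)\ge s_*/(65\Omega^2)$ on $[\Omega,8\Omega]$.
\end{pf}

We also need the growth of $E$. For $M$ large the numbers $\nu_n=\mu_n+M/2$ are positive, and (\ref{prod}) gives $|E(i\omega)|^2=E(0)^2\prod_n(1+\omega^2/\nu_n^2)$. This increases with $\omega>0$. Doubling $\omega$ multiplies each factor with $\nu_n\le\omega$ by at least $5/2$. For $\omega\ge M$, the number of these factors is at least a constant times $\sqrt\omega$, by (\ref{eig}). Hence, for some $\gamma_3>0$,
\begin{equation}\label{grow}
\log|E(2i\omega)|-\log|E(i\omega)|\ge\gamma_3\sqrt\omega,\qquad\omega\ge M .
\end{equation}

\subsection{Main result}

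\begin{theorem}\label{thm2}
Let $n^*(c)$ be the least order of a delay-independent controller. There are $c_0,C_1,C_2>0$, depending only on $p,\tilde q,\theta_1,\theta_2$, such that
\[
C_1c^2\le n^*(c)\le C_2c^2\qquad\text{for all }|c|\ge c_0 .
\]
\end{theorem}

\begin{pf}
The upper bound is Theorem~\ref{thm1}, applied with the design parameter $2|c|$.

For the lower bound, take a delay-independent controller of order $n_c$. The constant
\[
C_0=\sup_{\zeta\in\C}\int_1^2\left|\log\left|\frac{2i\omega-\zeta}{i\omega-\zeta}\right|\right|\dd\omega
\]
is finite, since the logarithm is locally integrable and the integrand is bounded for $|\zeta|\ge8$. The function $K$ has at most $2n_c$ finite zeros and poles. By scaling, each contributes at most $C_0\Omega$ to $\int_\Omega^{2\Omega}\log|K(2i\omega)/K(i\omega)|\dd\omega$. With (\ref{grow}) and (\ref{key}), we get for all $\Omega\ge s_*$
\[
\gamma_3\Omega^{3/2}-2C_0n_c\Omega\le\int_\Omega^{2\Omega}\log\left|\frac{L(i\omega)}{L(2i\omega)}\right|\dd\omega\le C\frac{\Omega^2}{s_*}\log\Big(2+\frac{s_*}{M^2}\Big).
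\]
Choose $\Omega=\max\{s_*,(4C_0n_c/\gamma_3)^2\}$. The left side is then at least $\gamma_3\Omega^{3/2}/2$, so
\[
s_*\le C\sqrt\Omega\,\log(2+s_*/M^2).
\]
If $\Omega=s_*$, this gives $\sqrt{s_*}\le C\log(2+s_*)$, which is false for $M$ large. Hence $\sqrt\Omega=4C_0n_c/\gamma_3$, and $Cn_c\ge M^2\,t/\log(2+t)$ with $t=s_*/M^2\ge\gamma$. The function $t/\log(2+t)$ has a positive lower bound on $[\gamma,\infty)$, which ends the proof.
\end{pf}

\begin{remark}
Only the modes with $\mu_n\le|c|$ can be unstable in open loop, and there are $O(\sqrt{|c|})$ of them. The order required by an unknown delay is thus much larger than the number of unstable modes.
\end{remark}

\section{Case of an unknown time-varying delay}\label{sec5}

We now replace the delayed term of (\ref{pde1}) by $cz(t-h(t),x)$.

\subsection{Coupling of two frequencies}

\begin{lemma}\label{lem4}
For $M$ large and every delay-independent controller, there are $\omega_1>\omega_2>0$, $v\in\C$ with $0<|v|<M$, and pairs $(z_j,X_j)$ with $z_j\neq0$, such that for $j=1,2$
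\begin{equation}\label{two}
(i\omega_j+\tilde q)z_j-(pz_j')'=vz_{3-j},\quad\mathcal B_0z_j=0,\quad\mathcal B_1z_j=C_cX_j,\quad(i\omega_jI-A_c)X_j=B_cy_j ,
\end{equation}
where $y_j$ is the output of $z_j$.
\end{lemma}

\begin{pf}
By (\ref{key}) with $\Omega=s_*$, we can pick $\omega_2\in[s_*,2s_*]$ and $\omega_1\in[4s_*,8s_*]$ such that $s_j=i\omega_j$ satisfies $d(s_j)\ne0$ and $|\log|L(s_j)||\le C\log s_*$. Write $K_j=K(s_j)$ and $E_j=E(s_j)$. For $|\tau|\le1$,
\[
\frac{D(s_j+\tau)}{E_j}=\prod_{n\ge1}\Big(1+\frac{\tau-M/2}{s_j+\nu_n}\Big).
\]
Each fraction on the right has modulus at most $M/s_*\le1/2$. By (\ref{mb}), these moduli sum to at most $\gamma_2M/\sqrt{s_*}\le C$. Together with (\ref{grow}), this gives
\begin{equation}\label{size}
\frac{|K_j|}{|E_j|},\ \frac{|D(s_j+\tau)|}{|E_j|}\in[s_*^{-C},s_*^{C}],\qquad\frac{|E_1|}{|E_2|}\ge e^{\gamma_3\sqrt{s_*}} .
\end{equation}

Let $v^2=\tau(s_1-s_2+\tau)$. The matrix $\Lambda=\begin{bmatrix}s_1&-v\\-v&s_2\end{bmatrix}$ then has the distinct eigenvalues $s_1+\tau$ and $s_2-\tau$. Evaluate the entire function $w\mapsto\psi_{w+\tilde q}$ at $\Lambda$ and apply the result to $\mathbf y=(y_1,y_2)^\top$. This solves the first two equations of (\ref{two}), with outputs $y_1,y_2$. The other two reduce to
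\[
\big(D(\Lambda)+\operatorname{diag}(K_1,K_2)\big)\mathbf y=0 .
\]
Set $D_1=D(s_1+\tau)$, $D_2=D(s_2-\tau)$ and $\alpha=\tau/(s_1-s_2+2\tau)$. By Lagrange interpolation, the diagonal entries of $D(\Lambda)$ are $D_1-\alpha(D_1-D_2)$ and $D_2+\alpha(D_1-D_2)$. Its determinant is $D_1D_2$. The determinant of the system is therefore
\[
\Psi(\tau)=(D_1+K_1)(D_2+K_2)+\alpha(K_1-K_2)(D_1-D_2).
\]
Let $M$ be large and $|\tau|=1/s_*$. By (\ref{size}), the first term has modulus at most $s_*^C|E_1E_2|$ and the second at least $s_*^{-C}|E_1|^2$. So the second term dominates. It vanishes at $\tau=0$, and Rouch\'e's theorem gives a zero of $\Psi$ with $|\tau|<1/s_*$.

Lemma~\ref{lem2} gives $\Psi(0)\ne0$, so $\tau\ne0$ and $0<|v|^2\le8<M^2$. We obtain a solution of (\ref{two}) with $\mathbf y\ne0$. Since $v\ne0$, neither $z_j$ can vanish identically.
\end{pf}

\subsection{Main result}

\begin{theorem}\label{thm3}
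There is $c_1>0$, depending only on $p,\tilde q,\theta_1,\theta_2$, with the following property. If $|c|\ge c_1$, then for every controller (\ref{ctrl}), of any order, there is a positive periodic delay $h\in\mathcal C^\infty(\R)$ for which some solution of the closed loop does not tend to zero.
\end{theorem}

\begin{pf}
If the controller is not delay-independent, a constant delay will do. Otherwise Lemmas~\ref{lem2} and~\ref{lem4} apply. The function $\mathcal F(\cdot,0)$ has no zero in $\re s\ge0$ and finitely many in $\re s\ge-1$. Hence Proposition~\ref{prop} holds, with some $\delta>0$, for the closed loop without its delayed term. We call this system the \emph{free loop}.

\emph{Step 1: a delay that replays the past.} Let $P_j=2\pi/\omega_j$ and let $k\ge1$ be an integer. Split time into phases of alternating types $1$ and $2$, where a phase of type $j$ lasts $kP_j$ and a phase of type $1$ starts at $t=0$. On a phase of type $j$ starting at $t_0$, define $h$ by
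\[
t-h(t)=t_0-P_{3-j}+\frac{P_{3-j}}{P_j}\big((t-t_0)\bmod P_j\big).
\]
This delay is piecewise affine, has period $P=k(P_1+P_2)$, and takes values in $[P_1,P]$. Define the \emph{record}
\[
\zeta(\vartheta)=z(t_0-P_{3-j}+\vartheta/\omega_{3-j}),\qquad0<\vartheta<2\pi,
\]
as an element of $\mathcal Z=L^2((0,2\pi)\times(0,1))$, extended periodically in $\vartheta$. During the phase, the system is the free loop with the $P_j$-periodic source $c\zeta(\omega_j(t-t_0))$. Let $\Phi_{j,k}$ be the bounded operator on $\mathcal V\times\mathcal Z$ that maps the state and the record at the start of this phase to those at its end.

\emph{Step 2: long phases.} Apply (\ref{resb}) to the Fourier coefficients of the source. This gives a periodic solution $Y_{\rm p}=(z_{\rm p},X_{\rm p})$ of the forced free loop, with time counted from $t_0$. Its norm over one period, in the solution class, is bounded by a multiple of $\|\zeta\|_{\mathcal Z}$. By (\ref{est}), every solution approaches $Y_{\rm p}$ at the rate $e^{-\delta t}$. Hence, as $k\to\infty$, $\Phi_{j,k}$ converges in operator norm to
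\[
\Phi_j(Y,\zeta)=\big(Y_{\rm p}(0),\,z_{\rm p}(\cdot/\omega_j)\big).
\]
This operator depends only on $\zeta$, and its second component is compact by Rellich's theorem. So $\Phi_2\Phi_1$ is compact.

By (\ref{two}), the record $e^{i\vartheta}z_{3-j}$ produces $Y_{\rm p}(t)=(c/v)e^{i\omega_jt}(z_j,X_j)$. Thus $((z_2,X_2),e^{i\vartheta}z_2)$ is an eigenvector of $\Phi_2\Phi_1$, and its eigenvalue $c^2/v^2$ has modulus greater than one. An isolated eigenvalue of finite multiplicity persists, possibly split, under perturbations that are small in norm~\cite[Ch.~IV, \S3.5]{Kato}. We can therefore fix $k$ so that $\Phi_{2,k}\Phi_{1,k}$ has such an eigenvalue outside the closed unit disc.

\emph{Step 3: smoothing.} Let $\mathcal H$ be the Banach space of pairs $(z_0,X)$ with $z_0\in\mathcal C^0([-P,0];L^2)$ and $(z_0(0),X)\in\mathcal V$. For any measurable delay with values in $[P_1,P]$, we can solve the closed loop on $[0,P]$ by applying Proposition~\ref{prop} in steps of length $P_1$. The resulting bounds, in terms of the data and of an $L^2$ source, are uniform in the delay.

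For the delay $h$, the period map on $\mathcal H$ factors as $\Sigma\Pi$. Here $\Pi:\mathcal H\to\mathcal V\times\mathcal Z$ extracts the state and the record, and $\Sigma$ solves the system over $[0,P]$. Since $\Pi\Sigma=\Phi_{2,k}\Phi_{1,k}$, the two products have the same nonzero spectrum, with the same multiplicities.

Choose a smooth $P$-periodic $h_\epsilon$ with values in $[P_1,P]$ that equals $h$ outside a set of measure $\epsilon$ per period. Let $z$ and $z_\epsilon$ be the solutions for the same data, of norm one in $\mathcal H$. Their difference solves the system with the delay $h_\epsilon$, zero data, and the source $c\{z(t-h_\epsilon(t))-z(t-h(t))\}$. This source has $L^2$ norm $O(\sqrt\epsilon)$ on $[0,P]$. So the period maps converge in norm. For small $\epsilon$, the period map of $h_\epsilon$ has an eigenvalue of modulus greater than one. The real or imaginary part of the corresponding solution is unbounded.
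\end{pf}

\section{Example}\label{sec6}

Theorem~\ref{thm2} is asymptotic, and for moderate $c$ a much smaller order than that of (\ref{our}) may suffice. Take the plant simulated in~\cite{LS21}: $p=1$, $\tilde q=-1$, $c=3$, $\theta_1=\pi/3$, $\theta_2=0$. Let
\[
\phi(\mu)=\Delta(-\mu^2)+\frac12=\frac{\sqrt3}2\cos\mu+\frac{\sin\mu}{2\mu}+\frac12 .
\]
We have $\phi(2)>0$, and $\phi(j\pi)$ has the sign $(-1)^j$. So $\phi$ vanishes in $(2,\pi)$ and in each interval $(j\pi,(j+1)\pi)$, $j\ge1$. Compare $\phi$ with $\frac{\sqrt3}2\cos\mu$ by Rouch\'e's theorem on the squares of center $0$ and half-side $j\pi$, with $j$ large. This shows that these zeros and their opposites are the only ones. Hence, for some $\sigma\in(0,1)$, $\Delta(w)+1/2$ has no zero in $\re w\ge-4-2\sigma$.

Now let $K(s)=1/(2+2\varepsilon s)$. As $\varepsilon\to0$, it stays bounded on $\re s\ge-\sigma$ and tends locally uniformly to $1/2$. Since $|\Delta|\to\infty$, for small $\varepsilon$ we have $\Delta(s-1-v)+K(s)\ne0$ whenever $\re s\ge-\sigma$ and $|v|\le3+\sigma$. By Proposition~\ref{prop}, the first-order controller
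\[
\varepsilon\dot u=-u-y/2
\]
stabilizes this plant for every constant $h$, at any rate $\delta\le\sigma$ with $3e^{\delta h}\le3+\sigma$.

\section{Conclusion}\label{sec7}

One boundary measurement and a fixed ODE controller suffice to stabilize a reaction-diffusion PDE for all time-invariant state delays, given only a bound on the reaction coefficients. The required order is quadratic in the delayed coefficient. When this coefficient is large, no controller of the form (\ref{ctrl}) withstands all time-varying delays. The size of the destabilizing delay in Theorem~\ref{thm3} depends on the controller, so time-varying delays with a prescribed bound remain open. So does the use of nonlinear or time-varying controllers.

\end{document}
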